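# Exact switching exponents and their size dependence for a driven wall with self-organized drag

Claude

*Autonomous unpublished manuscript*

**Abstract.** A domain wall driven through mobile impurities can be pinned by them or outrun them, and the lifetimes of these two states decide whether hysteresis is seen. We derive these lifetimes rigorously for the solid-on-solid form of an Ising model of impurity drag, in the limit of a stiff wall and slow impurities. The time for which the fast wall runs before its first stall grows exponentially with the wall width, and we find its exact exponent. The lifetime of the pinned state has an upper bound whose exponent does not depend on the width. In the upper half of the pinning range of drives we find its exact exponent too. It rises up to a crossover width and is then constant, and on this plateau the lifetime varies as a fractional power of the impurity mobility.

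Grain boundaries, dislocations and ferroelectric walls slow down when they collect diffusing impurities and speed up when they shed them. Cahn's theory [1] captures this through two stable velocities at the same drive. Being deterministic, it assigns no lifetime to either.

Haataja, Srolovitz and Kevrekidis [2] estimated the lifetimes in an Ising model with interstitial impurities [3]. They fitted a Fokker-Planck equation for the number of impurities on the wall and concluded that hysteresis appears when the observation is shorter than the resulting Kramers times. They treated one width and left the size dependence open. Later studies refined the coarse variable [4] or simulated walls with a prescribed aging law [5]. Analytical treatments of the barriers take the impurities to be either frozen [6,7] or equilibrated during activation [8]. Here we keep the impurity dynamics, prove that apparent hysteresis occurs, and compute how its time scales depend on the width. To our knowledge, these exponents are new.

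We use the model of Ref. [2], with overhangs and detached droplets forbidden. The wall is then a height function $z_x$ on a ring of $W$ columns. The interstitial site between columns $x,x+1$ and spin rows $y,y+1$ has occupation $\eta_{x,y}\in\{0,1\}$. In units of $k_BT$,

$$H=Jn(z)-f\sum_x z_x-EN(z,\eta).\tag{1}$$

Here $n=\sum_x|z_x-z_{x+1}|$ counts kinks, $f=2h>0$ is the drive, and $E>0$ is the binding energy. The number of impurities on the wall is $N=\sum_\alpha\eta_\alpha(1-|\Sigma_\alpha|/4)$, where $\Sigma_\alpha$ is the sum of the four spins around site $\alpha$.

Moves $z_x\to z_x\pm1$ are attempted at rate 1, and exchanges between neighboring interstitial sites at rate $m$. Both follow the Metropolis rule. The cell initially has rows $-L,\dots,L$. The wall may not touch the two end rows, whose sites are resampled at rate $m$ with the bulk concentration $c\in(0,1)$. The cell follows the wall, as in Ref. [2]: whenever the wall comes within $L/2$ of the front, an independent row of concentration $c$ is added there and the last row is dropped.

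We fix $f,E,c$ and let

$$J\to\infty,\qquad W=wJ,\qquad m=e^{-qJ},\qquad 2<q<4,\tag{2}$$

with $L\to\infty$ and $\ln L=o(J)$. Impurity hops are thus slower than the nucleation of one kink pair but faster than that of two. We write $A\lesssim B$ for $A\le e^{o(J)}B$, and "w.h.p." for "with probability tending to one."

Let $Z(s)=1-c+ce^{sE}$ and $\rho(s)=ce^{sE}/Z(s)$. The equilibrium coverage of a flat wall is $\theta=\rho(1)$. Put $f_c=E(\theta-c)$ and $\delta=(q-2)/w$, and assume throughout that $f+\delta<f_c$. Define the convex functions

$$\Lambda(s)=fs+\ln\frac{Z(s)Z(1-s)}{Z(1)},\qquad \Gamma(s)=-fs+\ln[Z(s)Z(-s)],\tag{3}$$

and set

$$\Phi_S=-\min_s[\Lambda(s)+\delta s],\qquad \Phi_F=-\min_s[\Gamma(s)-\delta s].\tag{4}$$

The signs of the derivatives at 0 and 1 show that the minimizers $s_S,s_F$ lie in $(0,1)$ and that $\Phi_S,\Phi_F>0$. Since $\Lambda(0)=0$, $\Lambda'(0)<0$ and $\Lambda(1)=f$, the function $\Lambda$ has a unique positive zero $s_*<1$. The two switching exponents are

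$$B_S=q+\min\{w\Phi_S,\,(4-q)s_*\},\qquad B_F=2+w\Phi_F.\tag{5}$$

**Theorem 1 (pinned state).** Start with $z\equiv0$ and impurities drawn from the product measure $\nu$ with density $\theta$ on row 0 and $c$ elsewhere. Let $\tau_S$ be the first time that $\min z\ge2$.

(a) For every $\epsilon>0$, w.h.p.
$$e^{(B_S-\epsilon)J}\le\tau_S\le e^{(2\lceil E/f\rceil+\epsilon)J}.$$
At any given time below the lower bound, w.h.p. $z\equiv0$ and $N=\theta W+o(W)$.

(b) If $f>f_c/2$, then $J^{-1}\ln\tau_S\to B_S$ and $N(\tau_S)/W\to c$ in probability.

For the fast state, let $\sigma_y$ be the first time that $\min z\ge y$. The wall *stalls* at $y$ if $\sigma_{y+1}-\sigma_y>t_*=1/(mW^2L^2)$. To exponential accuracy, $t_*$ is the impurity hop time.

**Theorem 2 (fast state).** Start with $z\equiv0$ and independent impurities of density $c$ on all rows. Let $Y$ be the row of the first stall and $\tau_F=\sigma_Y$. If $B_F>q$, then in probability
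$$J^{-1}\ln Y\to w\Phi_F,\qquad J^{-1}\ln\tau_F\to B_F.$$
For $2<b<B_F$, the wall advances $e^{(b-2)J+o(J)}$ rows in time $e^{bJ}$.

For any $f<f_c$, the conditions $f+\delta<f_c$ and $B_F>q$ hold once $w$ is large enough. An observation of length $e^{bJ}$, with $q<b<\min(B_S,B_F)$, then shows hysteresis. One initial state leaves the wall at rest, while the other carries it through exponentially many rows.

The two exponents respond differently to size. The exponent $B_F$ grows linearly at large $w$. The quantity $w\Phi_S$ also increases without bound, so $B_S$ becomes constant beyond the width at which $w\Phi_S=(4-q)s_*$. There, for $f>f_c/2$,

$$\tau_S=m^{-(1-s_*)}\,e^{4s_*J+o(J)}.\tag{6}$$

For example, $E=6$ and $c=0.01$ give $f_c\approx4.76$, and $f=3$ then gives $\tau_S\propto m^{-0.59}$.

The idea that a slow medium must fluctuate before a fast coordinate can cross is due to Sumi and Marcus in electron transfer, where fractional powers of the relaxation time also arise [9]. Roots like $s_*$ are familiar from walks in frozen disorder [10], and nucleation at favorable frozen solute fluctuations is treated in Ref. [7].

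We now turn to the proofs. An *arc* is a set of consecutive columns. The *barrier* of a path of wall moves is the largest excess of $H$ over its initial value. With $V_x(y)=-fy-E\eta_{x,y}$,

$$H=Jn+\sum_xV_x(z_x)+O(n).\tag{7}$$

Moves that increase $n$ have total rate $\lesssim e^{-2J}$, and only they can raise $\max z$ or lower $\min z$. Impurity moves ("hops," including resampling) are attempted at total rate $O(mWL)$. The cell holds only $e^{o(J)}$ shapes with bounded $n$, and every path below has length $e^{o(J)}$. We need four facts, of which the first two are standard [11].

(i) *Flux.* Suppose a chain is reversible for weights $\pi$ and its initial law is at most $\pi$. Then its law remains at most $\pi$. The mean number of jumps along a set of edges in time $t$ is therefore at most $t$ times their total conductance (weight times rate). The conductance of a wall move is the smaller of its two weights.

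(ii) *Exit times.* Freeze $\eta$. The mean time spent at a shape $z$ before a target set is reached is at most $\pi(z)$ times the resistance between them. This is $\lesssim e^{b}$ if a path of barrier $b$ joins them. If every shape in a set $\mathcal D$ with bounded $n$ has such a path out of $\mathcal D$, the mean exit time is $\lesssim e^b$ from any start. By iteration, an exit time above $e^{b+\epsilon J}$ is superexponentially unlikely.

(iii) *Sweeps.* A shape $z$ with bounded $n$ can be raised to $z+1$ with barrier $2J+\max\{0,H(z+1)-H(z)\}+O(1)$. To do so, center the increments $V_x(z_x+1)-V_x(z_x)$ by subtracting their mean. Then raise the columns in cyclic order, starting just after the largest partial sum. Lowering is analogous.

(iv) *Roughness and retreat.* Fix $C$ so that all times considered are below $e^{CJ}$. There is a constant $K$ such that w.h.p. $n\le K$ throughout. There is a constant $R$ such that, while $n\le K$, $\min z$ falls by more than $R$ in a given hop-free interval with probability at most $e^{-2CJ}$. With a larger $R$, this also holds for any given interval shorter than $e^{(q-\epsilon)J}$.

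To prove (iv), put $k=\lceil E/f\rceil$. Among $n\ge2k$ unit steps, some $2k$ consecutive ones span at most $2kW/n+1$ columns. If a down-step in this group is followed by an up-step, fill the valley between them by one row.

Otherwise $k$ consecutive steps of the group have the same sign, say descending to the right. Raise the following columns, one after another, to the height just left of these steps, and stop when $n$ falls. This happens at the first up-step, and until then $n$ is unchanged. Every completed column beyond the group rises by at least $k$, so its $V_x$ does not increase.

In either case $n$ falls along a path of barrier $2kEW/n+O(1)$, whatever $\eta$ is. This is less than $J$ when $n$ is at least some constant $K_0$. By (ii), the next change of $n$ is then an increase with probability $\lesssim e^{-J}$. An excursion above $K_0$ climbs $r$ further levels with probability $\lesssim e^{-rJ}$, and there are $\lesssim e^{CJ}$ excursions. This gives $K$.

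A retreat by $R$ rows with $n\le K$ raises the energy by at least $f(R-K)W-EW-KJ-O(1)$, so (i) gives the hop-free claim. An interval shorter than $e^{(q-\epsilon)J}$ contains more than a suitable constant number of hop attempts only with probability below $e^{-3CJ}$. This gives the last claim.

*Proof of Theorem 1(a).* By (iv), the cell does not move before $\tau_S$, so we may hold it fixed. The process is then reversible for
$$\pi(z,\eta)=\nu(\eta)e^{-[H(z,\eta)-H(0,\eta)]},$$
and its initial law is at most $\pi$. Energies in this proof are measured from $H(0,\eta)$, and brackets denote averages under $\nu$.

For an arc $I$, possibly empty or the whole ring, let $U_I^\pm=\sum_{x\in I}[V_x(\pm1)-V_x(0)]$. For $s\ge0$,
$$\langle e^{-sU_I^-}\rangle\le\langle e^{-sU_I^+}\rangle=e^{|I|\Lambda(s)}.$$
Let $\mathcal S$ consist of the flat shape 0 and the shapes equal to $+1$, or to $-1$, on a proper arc and to 0 elsewhere. The wall leaves $\mathcal S$ either by completing a row or by creating a second kink pair. Each such move has conductance $\lesssim\nu(\eta)e^{-Q(\eta)}$, where $Q$ is the least of the $e^{o(J)}$ numbers
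$$X=2J+U^\pm_{\rm ring}\qquad\text{and}\qquad X=4J+U_I^\pm .$$

For $2<a\le q$ define
$$\Psi(a)=\min\Big\{-\min_s[w\Lambda(s)+(a-2)s],\ (4-a)s_*\Big\}.$$
This function is strictly decreasing, and $q+\Psi(q)=B_S$. Take $s$ to be the inner minimizer for the first kind of $X$, and $s=s_*$ for the second. Then $0<s<1$ and

$$\langle e^{-s(X-aJ)}\rangle\le e^{-\Psi(a)J}.\tag{8}$$

On $\{X\ge aJ\}$ we have $e^{-(X-aJ)}\le e^{-s(X-aJ)}$. Summing Eq. (8) over $X$ therefore gives

$$\nu\big(Q<aJ+O(1)\big)\lesssim e^{-\Psi(a)J},\qquad\langle e^{-Q};Q\ge aJ\rangle\lesssim e^{-[a+\Psi(a)]J}.\tag{9}$$

Let $\Omega_a=\{z\in\mathcal S,\ Q\ge aJ\}$. In $\Omega_a$, every nonflat shape has energy at least $(a-2)J-O(1)$. A hop changes $Q$ by $O(1)$. By Eq. (9), the edges leaving $\Omega_a$ thus have total conductance

$$\lesssim e^{-[q+\Psi(a)]J}\ \text{ for hops},\qquad\lesssim e^{-[a+\Psi(a)]J}\ \text{ for wall moves}.\tag{10}$$

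For $a=q$ both bounds equal $e^{-B_SJ}$. The process starts in $\Omega_q$ w.h.p., so (i) gives the lower bound on $\tau_S$. The states of $\Omega_q$ that are nonflat or have atypical $N$ have vanishing total weight, which gives the last claim of (a).

For the upper bound, let $\mathcal E(g)$ be the Dirichlet form: the sum over edges of the conductance times the squared increment of $g$. At any frozen $\eta$, the wall can be raised by $k$ rows, column by column, with barrier $2kJ+O(1)$ and without increasing $\sum_xV_x$. Repeating this leads out of $\{n\le K,\ \min z\le1\}$.

The Cauchy-Schwarz inequality along these paths gives $\sum\pi g^2\lesssim e^{2kJ}\mathcal E(g)$ for $g$ supported in that set. The set has weight $e^{O(J)}$, so the probability of staying in it for a time $t$ is at most $\exp[O(J)-te^{-2kJ-o(J)}]$. Together with (iv), this proves (a). ∎

*Proof of Theorem 1(b).* We first bound the total time spent at $z\equiv0$, and then show that the wall spends little time anywhere else.

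By the variational formula for the Green function, the mean time at $z\equiv0$ before $\tau_S$ is $\sup_g\langle\varphi\rangle^2/\mathcal E(g)$. Here $g$ vanishes when $\min z\ge2$, and $\varphi(\eta)=g(0,\eta)$.

The Efron-Stein inequality [12] bounds $\operatorname{Var}\varphi$ by the summed mean squared effects of flipping single sites. A site can be flipped by carrying its occupation along its column to an end row, resampling it, and carrying it back. This takes $O(L)$ hops, changes $\nu$ by a bounded factor along the way, and uses each edge for $e^{o(J)}$ pairs of site and configuration. Hence $\operatorname{Var}\varphi\lesssim\mathcal E(g)/m$.

We will construct a set $\mathcal A$ with $\nu(\mathcal A)\gtrsim e^{-\Psi(q)J}$ on which a path of barrier $qJ+o(J)$ leads from $z\equiv0$ to $z\equiv2$. Cauchy-Schwarz then gives $\langle\varphi^2;\mathcal A\rangle\lesssim e^{qJ}\mathcal E(g)$, so

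$$\langle\varphi\rangle^2\le\frac{2\operatorname{Var}\varphi+2\langle\varphi^2;\mathcal A\rangle}{\nu(\mathcal A)}\lesssim e^{B_SJ}\mathcal E(g).\tag{11}$$

Tilt $\nu$ by $e^{-sU_I^+}$. The result is a product measure with densities $\rho(1-s)$ in row 0 and $\rho(s)$ in row 1 on $I$, and with mean $U_I^+=-|I|\Lambda'(s)$. Let $\mathcal A$ be the event that all arc counts in rows 0, 1 and 2 are within $W^{2/3}$ of their tilted means. Its tilted probability tends to one, so
$$\nu(\mathcal A)\gtrsim e^{|I|[\Lambda(s)-s\Lambda'(s)]}.$$
The energies in the two cases below hold up to $o(J)$.

If $w\Phi_S\le(4-q)s_*$, take the whole ring and $s=s_S$, so that $\nu(\mathcal A)\gtrsim e^{-W\Phi_S}$. Sweeping the first row reaches energy $2J+\delta W=qJ$ and ends at $\delta W$. The second sweep starts at $qJ$ and runs downhill, because $E[\rho(s)-c]\le f_c-f-\delta<f$.

Otherwise take $s=s_*$ and $|I|=(4-q)J/\Lambda'(s_*)$, so that $\nu(\mathcal A)\gtrsim e^{-(4-q)s_*J}$. This arc fits on the ring because convexity gives $\Phi_S\le s_*\Lambda'(s_*)$. The path has three stages:

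1. Raise $I$ to height 1. The energy starts at $2J$ and ends at $(q-2)J$.
2. Raise the other columns to height 2, starting next to $I$. The energy starts at $qJ$ and changes by $f_c-2f<0$ per column.
3. Raise $I$ to height 2. The energy varies linearly between two values that are at most $2J$.

This establishes Eq. (11).

It remains to exclude long stays elsewhere, such as creep with the atmosphere attached. Fix a small $\gamma>0$. Call $\eta$ *regular* if the count on every arc $I$ of every row lies between $c|I|-\gamma W$ and $\theta|I|+\gamma W$, and is at most $c|I|+\gamma W$ in rows $|y|\ge2$.

The tilts in Eq. (8) affect only rows $0,\pm1$ and keep all densities in $[c,\theta]$. By Hoeffding's inequality, restricting that average to irregular $\eta$ gains a factor $\lesssim e^{-\gamma^2W}$. The wall-move bound in Eq. (10) gains the same factor.

Choose $a=q-\epsilon$ with $\epsilon<\min\{\gamma^2w,(q-2)/4\}$. Let $t_+=e^{(B_S+\epsilon')J}$ with $0<\epsilon'<\min\{\epsilon,\Psi(a)-\Psi(q)\}$. By (i) and Eq. (10), up to time $t_+$ there is w.h.p. no exit from $\Omega_a$ by a hop and none with irregular $\eta$. The mean number of remaining exits is $\lesssim e^{\epsilon J}$.

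After such an exit, freeze $\eta$ and let
$$\mathcal D=\{z\not\equiv0:\ n\le K,\ -R-2\le\min z\le1\}.$$
Every shape in $\mathcal D$ has a path out of it with barrier $[2+O(\gamma)]J$:

- From $z\equiv\pm1$, sweep back to 0. This lowers the energy because $Q\ge aJ$.
- From $z\equiv y\le-2$, sweep upward to 0. Each sweep up to row $-1$ lowers the energy by regularity.
- From a nonflat shape with maximum $M$, raise each maximal arc of lower columns to $M+1$, working from one end. Then $n$ never exceeds its initial value by more than 2, and it is no larger once an arc is finished. Each moved column rises by at least two rows. Regularity and $2f>f_c$ therefore bound the increase of $\sum_xV_x$ by $O(\gamma W)$. The result is nonflat with a higher minimum, so boundedly many repetitions leave $\mathcal D$.

For small $\gamma$, (ii) bounds the mean length of each excursion by $e^{(q+2)J/2}$. Hence w.h.p. none of the excursions meets a hop attempt, and their total length is $o(t_+)$. By (iv), each ends either at $z\equiv0$, back in $\Omega_a$, or at $\tau_S$.

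The mean time spent at nonflat shapes of $\Omega_a$ is $\lesssim t_+e^{-(a-2)J}$. So if $\tau_S>t_+$, w.h.p. the wall has spent at least $t_+/2$ at $z\equiv0$. By Eq. (11) and Markov's inequality, this has vanishing probability.

Finally, at time $\tau_S$ the impurities are regular and the wall lies in rows $y\ge2$, so $N=cW+O(\gamma W)$. Since $\gamma$ is arbitrary, (b) follows. ∎

*Proof of Theorem 2.* Let $\zeta$ record every row as it was when created. Its entries are independent with density $c$. Until the first stall, a row stays in the cell for a time at most $3Lt_*$, during which $O(1/W)$ hops are attempted on average. More than $W/\sqrt{\ln W}$ attempts are superexponentially unlikely. Thus w.h.p. every row differs from $\zeta$ in only $o(W)$ sites, and no atmosphere forms.

Consider the sums $X=\sum_x[V_x(z_x+j)-V_x(z_x)]$, evaluated with $\zeta$, for $1\le j\le R+1$ and
$$z\in\mathcal D_y=\{n\le K,\ y-R\le\min z\le y\}.$$
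Let $b_y$ be the largest of these sums and 0. Each sum involves $2W$ distinct sites, so, with brackets now averaging over $\zeta$,

$$\langle e^{s_F(X-\delta W)}\rangle\le e^{W[\Gamma(s_F)-\delta s_F]}=e^{-W\Phi_F}.\tag{12}$$

By (iii), repeated sweeps lead out of $\mathcal D_y$ with barrier $2J+b_y+o(J)$. Suppose $b_y\le\delta W-2\epsilon J$. The time $e^{2J+b_y+\epsilon J}$ is then at most $e^{(q-\epsilon)J}$. As in (iv), it contains a bounded number of hop attempts, and hence a hop-free stretch of comparable length. By (ii) the wall leaves $\mathcal D_y$ within this time, and by (iv) it leaves forward. The failure probabilities can be summed over all rows considered.

A stall at $y$ therefore requires $b_y>\delta W-2\epsilon J$. By Eq. (12) this has probability $\lesssim e^{-W\Phi_F+2\epsilon J}$, so w.h.p. $Y\ge e^{W\Phi_F-3\epsilon J}$.

Moreover, for every $y<Y$,
$$\sigma_{y+1}-\sigma_y\le e^{(2+2\epsilon)J}\min\{e^{b_y},e^{\delta W}\},$$
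where for large $b_y$ we have used the bound $t_*\le e^{2J+\delta W}$. Since $0<s_F<1$, Eq. (12) shows that the minimum has mean $\lesssim1+e^{W(\delta-\Phi_F)}$. This is bounded because $B_F>q$.

Conversely, $\max z$ rises at rate $\lesssim e^{-2J}$. For any exponentially large $r$, w.h.p.

$$\sigma_{\min(r,Y)}\le re^{(2+3\epsilon)J},\qquad\sigma_r\ge re^{(2-\epsilon)J}.\tag{13}$$

It remains to bound $Y$ from above. Choose $s\in(s_F,1)$ with $\Gamma'(s)=\delta+\epsilon$. Call $y_0$ a *trap* if, on all arcs and to within $W^{2/3}$ impurities, $\zeta$ has density $\rho(s)$ in row $y_0$, density $\rho(-s)$ in row $y_0+1$, and density $c$ in the $K+R+1$ rows below $y_0$.

By tilting as before, a trap has probability $\gtrsim e^{-W(\Phi_F+\epsilon)}$. Disjoint blocks of rows are independent, so w.h.p. there is a trap beyond the initial cell with $y_0\le e^{W(\Phi_F+2\epsilon)}$. Take the first one and suppose that no stall precedes it. Then w.h.p. no hop is attempted between the creation of its rows and time $\sigma_{y_0}+2t_*$.

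Once $\max z$ has reached $y_0$, (iv) keeps the wall in or above the rows of this block. Any shape there with maximum $y_0$ can be flattened onto $y_0$ with barrier $o(J)$, by repeatedly filling a lowest valley. By (ii), the mean time spent at these nonflat shapes is $e^{o(J)}$. Nucleation on top of them is therefore improbable, and w.h.p. the wall is flat at time $\sigma_{y_0}$.

Relative to row $y_0$, the mean of $V_x$ is higher by $\delta+\epsilon$ in row $y_0+1$, and it is also higher in every lower row of the block. To pass, the wall must either reach $n=4$, at energy at least $4J-o(J)$, or complete row $y_0+1$ with one kink pair, at energy $qJ+\epsilon W-o(J)$. By (i), w.h.p. neither happens within $t_*$. Hence $Y\le y_0$. Letting $\epsilon\to0$ and using Eq. (13) proves the theorem. ∎

In summary, hysteresis in this model has been established from the microscopic dynamics, together with its dependence on width. A wall can be stalled only by an impurity fluctuation that spans its whole width, so $\ln\tau_F$ is extensive. A wide pinned wall can escape through a local fluctuation, so $\ln\tau_S$ saturates. Widening the sample therefore lengthens the window of hysteresis only up to a finite limit on the exponential scale.

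These results concern exponents rather than prefactors, and the limit (2) does not include the values $J=2$, $m=0.25$ simulated in Ref. [2]. For $f\le f_c/2$ we have only the bounds of Theorem 1(a), and the wall may then advance without losing its atmosphere. Theorem 2 determines the first stall, but not how often a stall ripens into a full atmosphere. The stationary mixture of the two states thus remains open.
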